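\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Id}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title{Weak boundedness and Tukey types of $F_\sigma$ ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $F_\sigma$ ideal of subsets of $\omega$ admits a continuous Tukey map from $\omega^\omega$ or is a union of $\aleph_1$ weakly bounded sets, and that $\aleph_1$ is optimal. We show that an analytic ideal is $\sigma$-weakly bounded exactly when it is Tukey above neither $\omega^\omega$ nor $[\omega_1]^{<\omega}$. Louveau and Veli\v{c}kovi\'c asked whether $[\omega_1]^{<\omega}$ can be left out here; we prove that it can if and only if $\fd=\aleph_1$. We also determine, for arbitrary $F_\sigma$ ideals, all implications between seven conditions that He, Hru\v{s}\'ak, Rojas-Rebolledo and Solecki proved equivalent for flat ideals. In particular, there is an $F_\sigma$ ideal that is neither of the largest Tukey type nor below the summable ideal.
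\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the position of $F_\sigma$ ideals in the {\bf Tukey order}, and above all with deciding which of them lie above $\omega^\omega$; general references are \cite{Fr, HHRS, LV, Ma1, So}. A function between directed orders is a {\bf Tukey map} if the image of every unbounded set is unbounded, and $P\leq_T Q$ means that there is such a function from $P$ to $Q$. Our ideals live on a countable set, contain all its finite subsets, are ordered by inclusion, and carry the topology of the Cantor space. The order on $\omega^\omega$ is pointwise, and $\fd$ is its cofinality. We write $\mathcal Z_0$ for the ideal of sets of density zero and $l_1$ for the ideal of sets $x$ with $\mu(x)=\sum_{n\in x}1/(n+1)<\infty$. It is known that
\begin{equation}\label{E:known}
\omega^\omega\leq_T \mathcal Z_0\leq_T l_1<_T[\mathfrak c]^{<\omega}.
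\end{equation}

A monotone subadditive function $\varphi\colon\mathcal P(\omega)\to[0,\infty]$ with $\varphi(\emptyset)=0$ and $\varphi(x)=\sup_n\varphi(x\cap n)$ is a {\bf lsc submeasure}. The $F_\sigma$ ideals are the ideals $\Fin(\varphi)=\{x:\varphi(x)<\infty\}$ for such $\varphi$ \cite{Maz}. Whenever an $F_\sigma$ ideal is under discussion, we fix a corresponding $\varphi$ and, for $N\in\omega$, use the compact, downward closed sets
\[
K_N=\{x:\varphi(x)\leq N\}.
\]

A sequence in a directed order $P$ is {\bf strongly unbounded} if none of its subsequences is bounded, and a set is strongly unbounded if none of its infinite subsets is bounded. A set that contains no strongly unbounded sequence is {\bf weakly bounded}. We put
\[
w(P)=\min\{\kappa: P\text{ is a union of }\kappa\text{ weakly bounded sets}\},
\]
and we call $P$ {\bf $\sigma$-weakly bounded} if $w(P)\leq\aleph_0$.

Louveau and Veli\v{c}kovi\'c \cite{LV} proved that a $\sigma$-weakly bounded ideal is not above $\omega^\omega$, and that an analytic ideal not above $\omega^\omega$ is $F_\sigma$. They asked whether every $F_\sigma$ ideal $\Id$ with $\omega^\omega\not\leq_T\Id$ is $\sigma$-weakly bounded. He, Hru\v{s}\'ak, Rojas-Rebolledo and Solecki \cite[Theorem~5.1]{HHRS} gave a positive answer for the ideals they call flat, as part of the equivalence of seven conditions on such ideals. They restated the general problem as \cite[Question~5.2(3)]{HHRS}. A partial result by a topological method is in \cite{HHR}.

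Here we treat all $F_\sigma$ ideals and settle the problem. In Theorem~\ref{T:first}, we show that an $F_\sigma$ ideal that is not $\sigma$-weakly bounded lies above $\omega^\omega$ or above $[\omega_1]^{<\omega}$. In Theorem~\ref{T:second}, we show that $w(\Id)>\aleph_1$ always yields a continuous Tukey map from $\omega^\omega$ to $\Id$. The bound is sharp, since Theorem~\ref{T:examples} provides an $F_\sigma$ ideal with $w(\Id)=\aleph_1$ and with no such map. These results give, in ZFC and for all analytic ideals, the equivalence
\[
\omega^\omega\leq_T\Id\iff w(\Id)\geq\fd,
\]
see Theorem~\ref{T:char}. The answer to the question of Louveau and Veli\v{c}kovi\'c is then positive precisely when $\fd=\aleph_1$, so it is independent of ZFC; see Theorem~\ref{T:LV}. Finally, in Theorem~\ref{T:seven}, we find which implications between the seven conditions survive without flatness. One of the examples involved gives a negative answer, in ZFC, to \cite[Question~5.2(1)]{HHRS}, which asks whether each $F_\sigma$ ideal is Tukey equivalent to $[\mathfrak c]^{<\omega}$ or is below $l_1$.

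The remaining part of that question asks whether an $F_\sigma$ ideal above $\omega^\omega$ must be above $l_1$. A negative answer can be read off from earlier work. M\'atrai \cite{Ma1} found infinitely many Tukey types of $F_\sigma$ P-ideals, and all such ideals, apart from the countably generated ones, lie between $\omega^\omega$ and $l_1$; see \cite[Sections~2 and~3]{So}.

Standard facts of descriptive set theory are used as they appear in \cite{Ke}.

\section{Ideals that are not $\sigma$-weakly bounded}

We begin by showing that there are only two obstructions to $\sigma$-weak boundedness.

\begin{theorem}\label{T:first}
If an $F_\sigma$ ideal $\Id$ is not $\sigma$-weakly bounded, then there is a continuous Tukey map from $\omega^\omega$ to $\Id$, or $[\omega_1]^{<\omega}\leq_T\Id$.
\end{theorem}

The proof uses two lemmas. The first one collects routine facts; compare \cite[Theorem~1]{LV}.

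\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[(i)] Preimages of weakly bounded sets under Tukey maps are weakly bounded. Hence $P\leq_TQ$ implies $w(P)\leq w(Q)$.
\item[(ii)] Weakly bounded subsets of $\omega^\omega$ are bounded. Hence $w(\omega^\omega)=\fd$.
\item[(iii)] An ideal $\Id$ has an uncountable strongly unbounded subset if and only if $[\omega_1]^{<\omega}\leq_T\Id$. In this case $w(\Id)\geq\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tukey maps preserve strong unboundedness of sequences, which gives (i). An unbounded subset of $\omega^\omega$ contains a sequence tending to infinity at some coordinate, which gives (ii). For (iii), if distinct $x_\xi$, $\xi<\omega_1$, form a strongly unbounded set, then $F\mapsto\bigcup_{\xi\in F}x_\xi$ is Tukey. Conversely, a Tukey map on $[\omega_1]^{<\omega}$ is finite-to-one on singletons, and their images form a strongly unbounded set. Such a set has finite intersection with each weakly bounded set.
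\end{proof}

\begin{lemma}\label{L:tree}
Let $\Id$ be an $F_\sigma$ ideal. Suppose that $\emptyset\neq\cA\subseteq K_N$ and that, for each $a\in\cA$, the set $\{x\in\Id:a\cup x\in\cA\}$ is not weakly bounded. Then there is a continuous Tukey map from $\omega^\omega$ to $\Id$.
\end{lemma}

\begin{proof}
By recursion, choose $a_s\in\cA$, for $s\in\omega^{<\omega}$, so that $a_s\subseteq a_{s\cat k}$ and each sequence $(a_{s\cat k})_k$ is strongly unbounded. Define
\[
f(\alpha)=\bigcup_n\,(a_{\alpha\res n}\setminus n).
\]
Lower semicontinuity gives $f(\alpha)\in K_N$. The map $f$ is continuous because $f(\alpha)\cap n$ depends only on $\alpha\res n$. If $B\subseteq\omega^\omega$ is unbounded, then there are $s$ and an infinite set $A$ such that $s\cat k$ has an extension in $B$ for each $k\in A$. So $\bigcup f[B]$ contains all but finitely many points of $\bigcup_{k\in A}a_{s\cat k}$, and this set is not in $\Id$.
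\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:first}]
Assume that there is no continuous Tukey map from $\omega^\omega$ to $\Id$. For each $N$, define sets $\cA^N_\beta$ by starting with $\cA^N_0=K_N$, taking intersections at limit ordinals, and letting
\[
\cA^N_{\beta+1}=\big\{a\in\cA^N_\beta:\{x\in\Id:a\cup x\in\cA^N_\beta\}\text{ is not weakly bounded}\big\}.
\]
These sets are eventually constant, and by Lemma~\ref{L:tree} their final value is empty. So each $a\in K_N$ has a rank $\rho_N(a)$, the ordinal $\beta$ with $a\in\cA^N_\beta\setminus\cA^N_{\beta+1}$. The set
\[
W^N_a=\{x\in\Id:a\cup x\in\cA^N_{\rho_N(a)}\}
\]
is weakly bounded, and
\begin{equation}\label{E:drop}
\big(x\notin W^N_a\text{ and }a\cup x\in K_N\big)\Rightarrow\rho_N(a\cup x)<\rho_N(a).
\end{equation}

Since $\Id$ is not $\sigma$-weakly bounded, we can recursively choose distinct $x_\xi\in\Id$, $\xi<\omega_1$, so that $x_\xi\notin W^N_a$ whenever $N\in\omega$ and $a\in K_N$ is the union of finitely many $x_\eta$ with $\eta<\xi$. If an infinite subset of $\{x_\xi:\xi<\omega_1\}$ were bounded, there would be $N$ and $\xi_0<\xi_1<\cdots$ with $\bigcup_ix_{\xi_i}\in K_N$. By \eqref{E:drop}, the ordinals $\rho_N(\bigcup_{i<n}x_{\xi_i})$ would strictly decrease with $n$. Thus the $x_\xi$ form a strongly unbounded set, and Lemma~\ref{L:basic}(iii) applies.
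\end{proof}

\section{A dichotomy for $F_\sigma$ ideals}

We now bound $w(\Id)$ for the ideals that are not above $\omega^\omega$. The result has the shape of Burgess's theorem \cite{Bu} that an analytic equivalence relation has at most $\aleph_1$ classes or perfectly many.

\begin{theorem}\label{T:second}
Let $\Id$ be an $F_\sigma$ ideal. Then $w(\Id)\leq\aleph_1$, or there is a continuous Tukey map from $\omega^\omega$ to $\Id$.
\end{theorem}

Our first lemma is a form of Lecomte's infinite dimensional version \cite{Le} of the $G_0$ dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. We need it for coanalytic sets, in the spirit of Kanovei's work on graphs \cite{Ka}, and we include a proof. The argument is Miller's \cite{Mi}, run with witnesses in $\omega_1^\omega$. For a set $H$ of sequences, call $Y$ {\bf $H$-free} if $Y^\omega\cap H=\emptyset$.

\begin{lemma}\label{L:G0}
Let $K\subseteq2^\omega$ be compact and let $H\subseteq K^\omega$ be coanalytic. Suppose that $K$ is not a union of $\aleph_1$ $H$-free sets. Then there are a nonempty perfect Polish space $Z$ and a continuous $g\colon Z\to K$ such that $g[B]$ is not $H$-free for any nonmeager $B\subseteq Z$ with the Baire property.
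\end{lemma}

\begin{proof}
Coanalytic sets are $\omega_1$-Souslin \cite[Chapter~25]{Je}, so $H$ is the projection of a closed set $F\subseteq K^\omega\times\omega_1^\omega$, where $\omega_1$ is discrete. Fix $s_k\in\omega^k$, $k\in\omega$, so that each element of $\omega^{<\omega}$ is extended by some $s_k$. Write $r[k/i]$ for the sequence $r$ with its entry at $k$ replaced by $i$. Call $r\in\omega^{<\omega}$ {\em small} if all its entries are less than its length $|r|$.

An {\em $n$-system in} $Y\subseteq K$ is a pair $(u,v)$, where $u\colon\omega^n\to Y$, and $v$ assigns to each $(k,r)$ with $s_k\cat0\subseteq r\in\omega^n$ an element of $\omega_1^\omega$ such that
\begin{equation}\label{E:system}
\big((u(r[k/i]))_{i\in\omega},\,v(k,r)\big)\in F.
\end{equation}
An {\em $n$-pattern} is a pair $(a,b)$ of functions with the following domains and values. For each small $r$ with $|r|\leq n$, we have $a(r)\in2^{|r|}$, and, if $s_k\cat0\subseteq r$, we have $b(k,r)\in\omega_1^{|r|}$. The domains are finite, so there are at most $\aleph_1$ patterns. An $n$-system {\em realizes} an $n$-pattern if
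\[
a(r')\subseteq u(r)\quad\text{and}\quad b(k,r')\subseteq v(k,r)
\]
whenever $r'\subseteq r\in\omega^n$ and the respective left-hand side is defined. For an $n$-pattern $p$, let
\[
A(p,Y)=\{u(s_n):(u,v)\text{ is an $n$-system in $Y$ realizing }p\}.
\]
This is a subset of $Y$, and it is monotone in $Y$.

Start with $Y=K$. As long as some $A(p,Y)$ is nonempty and $H$-free, remove it from $Y$; take intersections at limit stages. Once $p$ has been used, $A(p,Y')$ is empty for every later set $Y'$. So each pattern is used at most once, and at most $\aleph_1$ sets are removed. We end with a nonempty $Y$ such that no nonempty $A(p,Y)$ is $H$-free.

We check that an $n$-pattern $p$ realized in $Y$ extends to an $(n+1)$-pattern realized in $Y$. As $A(p,Y)$ is not $H$-free, there are $n$-systems $(u_i,v_i)$ in $Y$ realizing $p$, and $\tau\in\omega_1^\omega$, with $((u_i(s_n))_i,\tau)\in F$. Put
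\[
u(r\cat i)=u_i(r),\qquad v(k,r\cat i)=v_i(k,r)\ \text{ for }k<n,\qquad v(n,s_n\cat0)=\tau.
\]
Then $(u,v)$ is an $(n+1)$-system in $Y$. It realizes the extension of $p$ given, for small $r$ of length $n+1$, by $a(r)=u(r)\res(n+1)$ and $b(k,r)=v(k,r)\res(n+1)$.

The unique $0$-pattern is realized in $Y$. We therefore obtain a pair $(a,b)$ whose restriction to each length $n$ is a pattern realized in $Y$. Let $Z$ consist of all $z\in\omega^\omega$ with infinitely many small initial segments. It is a dense $G_\delta$ set closed under finite changes. For $z\in Z$, let
\[
g(z)=\bigcup\{a(r):r\subseteq z,\ r\text{ small}\}.
\]
Since the patterns are realized, the sequences in this union are compatible, and each has an extension in $K$. So $g$ is a continuous map into $K$.

We claim that
\begin{equation}\label{E:edge}
s_k\cat0\subseteq z\in Z\Rightarrow\big(g(z[k/i])\big)_i\in H.
\end{equation}
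Let $\tau\in\omega_1^\omega$ be the union of the compatible sequences $b(k,r)$ over small $r$ with $s_k\cat0\subseteq r\subseteq z$. Take such an $r$, of length $n$, and an $n$-system realizing the $n$-th pattern. For $i<n$, the sequence $r[k/i]$ is small, so $u(r[k/i])\res n=g(z[k/i])\res n$. Also $v(k,r)\res n=\tau\res n$. As $n$ tends to infinity, the points \eqref{E:system} thus converge to $((g(z[k/i]))_i,\tau)$. Since $F$ is closed, \eqref{E:edge} follows.

Finally, a nonmeager set $B\subseteq Z$ with the Baire property is comeager among the extensions of some $s_k$. So there is $z\supseteq s_k\cat0$ with $z[k/i]\in B$ for all $i$, and \eqref{E:edge} shows that $g[B]$ is not $H$-free.
\end{proof}

The second lemma is a Baire category counterpart of the proof of Theorem~\ref{T:first}. For related uses of category to produce perfect homogeneous sets, see \cite{Ma2}.

\begin{lemma}\label{L:category}
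Let $\Id$ be an $F_\sigma$ ideal, let $Z$ be a nonempty perfect Polish space, and let $g\colon Z\to\Id$ be continuous. Suppose that $g[B]$ is not weakly bounded for any nonmeager $B\subseteq Z$ with the Baire property. Then there is a continuous Tukey map from $\omega^\omega$ to $\Id$.
\end{lemma}

\begin{proof}
For $\bar z\in Z^n$, write $G(\bar z)=\bigcup_{i<n}g(z_i)$. The space $Z^0$ has the single point $\emptyset$, and its only meager subset is the empty one. For $N,n\in\omega$ and $\beta<\omega_1$, define $B^N_{n,\beta}\subseteq Z^n$ by
\begin{align*}
B^N_{n,0}&=\{\bar z\in Z^n:G(\bar z)\in K_N\},\\
B^N_{n,\beta+1}&=\big\{\bar z\in B^N_{n,\beta}:\{z:\bar z\cat z\in B^N_{n+1,\beta}\}\text{ is nonmeager}\big\},
\end{align*}
with intersections at limits. These sets are Borel by the Montgomery--Novikov theorem \cite[16.1]{Ke}. A disjoint family of nonmeager Borel sets is countable, so there is $\gamma<\omega_1$ such that all the sets
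\[
M^N_n=B^N_{n,\gamma}\setminus B^N_{n,\gamma+1}
\]
are meager.

{\em Case 1: $\emptyset\in B^N_{0,\gamma}$ for some $N$.} Call $\bar z\in Z^n$ {\em good} if, for each $m\geq n$, the section of $M^N_m$ at $\bar z$ is meager in $Z^{m-n}$. For $m=n$, this says that $\bar z\notin M^N_n$. The empty tuple is good. By the Kuratowski--Ulam theorem, if $\bar z$ is good, then so is $\bar z\cat z$ for comeager many $z$.

A good $\bar z\in B^N_{n,\gamma}$ belongs to $B^N_{n,\gamma+1}$. So the points $z$ for which $\bar z\cat z$ is a good element of $B^N_{n+1,\gamma}$ form a nonmeager set with the Baire property. By our assumption on $g$, the family
\[
\cA=\{G(\bar z):n\in\omega,\ \bar z\in B^N_{n,\gamma},\ \bar z\text{ good}\}
\]
satisfies the hypothesis of Lemma~\ref{L:tree}, and we are done.

{\em Case 2: $\emptyset\notin B^N_{0,\gamma}$ for all $N$.} Consider the Borel sets
\[
R^N_{n+1}=\bigcup_{\beta<\gamma}\{\bar z\cat z\in B^N_{n+1,\beta}:\bar z\in B^N_{n,\beta}\setminus B^N_{n,\beta+1}\}.
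\]
The section of $R^N_{n+1}$ at each $\bar z\in Z^n$ is meager, so $R^N_{n+1}$ is meager. Mycielski's theorem \cite[19.1]{Ke} gives a Cantor set $P\subseteq Z$ such that no tuple of distinct points of $P$ lies in any $R^N_{n+1}$.

Suppose that $z_0,z_1,\dots\in P$ are distinct and $\bigcup_ig(z_i)\in K_N$. Each $\bar z_n=(z_i)_{i<n}$ is then in $B^N_{n,0}$. By the case assumption, there is $\beta_0<\gamma$ with $\bar z_0\in B^N_{0,\beta_0}\setminus B^N_{0,\beta_0+1}$. If $\beta_n<\gamma$ and $\bar z_n\in B^N_{n,\beta_n}\setminus B^N_{n,\beta_n+1}$, then $\bar z_{n+1}\notin B^N_{n+1,\beta_n}$ by the choice of $P$. So
\[
\bar z_{n+1}\in B^N_{n+1,\beta_{n+1}}\setminus B^N_{n+1,\beta_{n+1}+1}\quad\text{for some }\beta_{n+1}<\beta_n.
\]
This produces an infinite descending sequence of ordinals. Hence $g$ sends each infinite subset of $P$ to an unbounded set, and the composition of $g$ with a continuous injection of $\omega^\omega$ into $P$ is Tukey.
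\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:second}]
If $w(\Id)>\aleph_1$, then some $K_N$ is not a union of $\aleph_1$ weakly bounded sets. The set
\[
H=\Big\{(x_k)\in K_N^\omega:\forall A\in[\omega]^\omega\ \ \varphi\Big(\bigcup_{k\in A}x_k\Big)=\infty\Big\}
\]
is coanalytic, and the $H$-free subsets of $K_N$ are exactly the weakly bounded ones. Apply Lemma~\ref{L:G0} and then Lemma~\ref{L:category}.
\end{proof}

\section{Ideals generated by countable compact sets}

In this section, we obtain three examples from one construction. The first of them shows that Theorems~\ref{T:first} and~\ref{T:second} are optimal. The other two involve Fremlin's game $\Gamma_1(\Id)$, which we take from \cite[Section~5]{HHRS}.

Let $U_{-1}=\Id$. Round $n$ has four steps:
\begin{enumerate}
\item[---] Player I writes $U_{n-1}$ as a union of countably many sets;
\item[---] Player II selects one of them, $U_n$, and a sequence $(x^n_i)_i$ in $U_n$;
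\item[---] Player I selects an infinite $A_n\subseteq\omega$;
\item[---] Player II selects $l_n\in\omega$.
\end{enumerate}
Player I wins if $\bigcup_n\bigcup_{i\in A_n\cap l_n}x^n_i\in\Id$. The ideal $\Id$ is {\bf Fremlin} if Player I has a winning strategy.

\begin{theorem}\label{T:examples}
There are $F_\sigma$ ideals $\Id_1,\Id_2,\Id_3$ with the following properties.
\begin{enumerate}
\item[(i)] $w(\Id_1)=\aleph_1$, $[\omega_1]^{<\omega}\leq_T\Id_1$, and no Borel map from $\omega^\omega$ to $\Id_1$ is Tukey.
\item[(ii)] $\Id_2$ is Fremlin and $\Id_2\not\leq_Tl_1$.
\item[(iii)] $\Id_3$ is $\sigma$-weakly bounded and is not Fremlin.
\end{enumerate}
\end{theorem}

Let $d\leq1$ denote both the usual metric on $2^\omega$ and the Hausdorff metric on the space $\cK$ of nonempty compact subsets of $2^\omega$. For $C\in\cK$, let $T_C=\{y\res n:y\in C,\ n\in\omega\}$, and write $b_y$ for $T_{\{y\}}$. A {\bf filtration} is a sequence of compact sets $\cL_m\subseteq\cK$ such that
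\begin{enumerate}
\item[---] $\cL_0$ is the set of singletons;
\item[---] $C\cup D\in\cL_{m+1}$ for all $C,D\in\cL_m$;
\item[---] every member of $\cL_m$ is countable.
\end{enumerate}
Given a filtration, the sets
\[
X_m=\{x\subseteq2^{<\omega}:x\subseteq T_C\text{ for some }C\in\cL_m\}
\]
are compact and downward closed, and $\Id=\bigcup_mX_m$ is an $F_\sigma$ ideal on $2^{<\omega}$. For $S\subseteq2^\omega$,
\begin{equation}\label{E:branches}
\{b_y:y\in S\}\text{ is bounded in }\Id\iff S\subseteq C\text{ for some }C\in\textstyle\bigcup_m\cL_m.
\end{equation}
For $x\in\Id$, let $m(x)$ be the least $m$ with $x\in X_m$, and choose $C(x)\in\cL_{m(x)}$ with $x\subseteq T_{C(x)}$. The set $\{(x,C):C\in\cL_m,\ x\subseteq T_C\}$ is compact, so we can take the function $x\mapsto C(x)$ to be Borel.

We will use the observation that the map
\begin{equation}\label{E:union}
(C,(C_k)_k)\mapsto C\cup\bigcup_kC_k,\quad\text{where }d(C_k,C)\leq2^{-k}\text{ for all }k,
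\end{equation}
takes values in $\cK$ and is continuous. Indeed, it is the uniform limit of the continuous maps $C\cup C_0\cup\dots\cup C_k$.

The next lemma lets us impose an analytic condition on convergent sequences without losing compactness. The witnesses to the condition are bounded in terms of the rate of convergence, so that a witness can escape to infinity only if the sequence becomes eventually constant. For $R\subseteq\cK^3$, an {\bf $R$-sequence} is a sequence $(C_k)$ converging to some $C$ with $(C,C_0,C_k)\in R$ for all $k$.

\begin{lemma}\label{L:step}
Let $\cL\subseteq\cK$ be compact and let $R\subseteq\cL^3$ be analytic. There is a compact set $\cL^R\subseteq\cK$ such that
\begin{enumerate}
\item[(i)] each member of $\cL^R$ is a finite union of members of $\cL$, or equals $C\cup\bigcup_kC_k$ for an $R$-sequence $(C_k)$ with limit $C$;
\item[(ii)] each $R$-sequence has a subsequence whose union is contained in a member of $\cL^R$;
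\item[(iii)] $C\cup D\in\cL^R$ for all $C,D\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the projection of a closed set $F\subseteq\cL^3\times\omega^\omega$. Let $\bar\omega=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$, and let $\bar F$ be the closure of $F$ in $\cL^3\times\bar\omega^\omega$. Consider all tuples $(C,(C_k,v_k,n_k)_k)$ with $C,C_k\in\cL$, $v_k\in\bar\omega^\omega$, $n_k\in\bar\omega$ such that, for all $k$ and $i$,
\begin{equation}\label{E:tuples}
\begin{gathered}
k\leq n_k\leq n_{k+1},\qquad d(C_k,C)\leq2^{-n_k},\\
(C,C_0,C_k,v_k)\in\bar F,\qquad v_k(i)\leq n_{k+i+1}.
\end{gathered}
\end{equation}
Here $2^{-\infty}=0$. These tuples form a compact set. Let $\cL^R$ be its image under the map \eqref{E:union}, together with all unions of two members of $\cL$. Then $\cL^R$ is compact and satisfies (iii).

If some $n_k$ is $\infty$, then $C_l=C$ for all $l\geq k$, and the union is a finite one. Otherwise each $v_k$ is in $\omega^\omega$, so $(C,C_0,C_k,v_k)\in F$, and $(C_k)$ is an $R$-sequence with limit $C$. This proves (i).

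For (ii), let $(D_j)$ be an $R$-sequence with limit $C$, and choose $u_j$ so that $(C,D_0,D_j,u_j)\in F$. Put $j_0=n_0=0$. For $k\geq1$, first choose $n_k\in\omega$ larger than $k$, $n_{k-1}$, and all $u_{j_l}(k-l-1)$ with $l<k$. Then choose $j_k>j_{k-1}$ with $d(D_{j_k},C)\leq2^{-n_k}$. Now $C_k=D_{j_k}$ and $v_k=u_{j_k}$ satisfy \eqref{E:tuples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:examples}]
(i) View points of $2^\omega$ as binary relations on $\omega$, and let $\mathrm{WO}$ be the set of well-orders. Declare $y\mathrel{E}z$ if $y$ and $z$ are isomorphic or are both outside of $\mathrm{WO}$. This is the standard analytic equivalence relation with exactly $\aleph_1$ classes.

Suppose that $\cL_m$ has been defined and consists of countable sets. By the Lusin--Novikov theorem \cite[18.10]{Ke}, there are Borel maps $e^m_i\colon\cL_m\to2^\omega$ with $D=\{e^m_i(D):i\in\omega\}$ for all $D\in\cL_m$. So
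\[
R_m=\{(C,D,D')\in\cL_m^3:\forall i\,\exists j\ \ e^m_i(D')\mathrel{E}e^m_j(D)\}
\]
is analytic. Let $\cL_{m+1}=\cL_m^{R_m}$. This defines a filtration; let $\Id_1$ be its ideal.

All terms of an $R_m$-sequence meet only classes met by its first term. By Lemma~\ref{L:step}(i) and induction, each member of each $\cL_m$ meets only finitely many classes. So, by \eqref{E:branches}, if $S$ has one point in each class, then $\{b_y:y\in S\}$ is strongly unbounded. Thus $[\omega_1]^{<\omega}\leq_T\Id_1$ and $w(\Id_1)\geq\aleph_1$.

For $m\in\omega$ and a finite set $Q$ of classes, let
\[
W_{m,Q}=\{x\in\Id_1:m(x)=m\text{ and $C(x)$ meets exactly the classes in }Q\}.
\]
These $\aleph_1$ sets cover $\Id_1$. Any sequence in $W_{m,Q}$ has a subsequence $(x_k)$ for which $(C(x_k))$ converges, and $(C(x_k))$ is then an $R_m$-sequence. By Lemma~\ref{L:step}(ii), a further subsequence of $(x_k)$ is bounded. So $W_{m,Q}$ is weakly bounded and $w(\Id_1)=\aleph_1$.

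Let $f\colon\omega^\omega\to\Id_1$ be Borel, and let $h_i(\alpha)=e_i^{m(f(\alpha))}(C(f(\alpha)))$. Each $h_i$ is Borel. The coanalytic set $h_i^{-1}(\mathrm{WO})$ has the Baire property, so it contains a Borel set $B_i$ from which it differs by a meager set. By the boundedness theorem, the analytic set $h_i[B_i]\subseteq\mathrm{WO}$ meets only countably many classes. Hence, on a comeager set, all the $h_i$ take values in one countable family of classes, and $f$ maps this comeager set into a union of countably many $W_{m,Q}$. If $f$ were Tukey, Lemma~\ref{L:basic} would make the comeager set a countable union of bounded sets. This is impossible, as bounded subsets of $\omega^\omega$ are nowhere dense.

(ii) Let $\Id_2$ be the ideal of the filtration given by
\[
\cL_{m+1}=\Big\{C\cup\bigcup_kC_k:C,C_k\in\cL_m\text{ and }d(C_k,C)\leq2^{-k}\text{ for all }k\Big\}.
\]

In round $n$, let Player I split $U_{n-1}$ into sets on which $m(x)$ is constant and $C(x)$ ranges over a set of diameter at most $2^{-n}$. Let Player I then choose $A_n=\{i_0<i_1<\cdots\}$ so that, for some $C^n$, we have $d(C(x^n_{i_k}),C^n)\leq2^{-k}$ for all $k$. In a run of the game, $m(x)$ has one value $m$ on all the $U_n$. By compactness, there is $C\in\cL_m$ with $d(C(x),C)\leq2^{-n}$ for all $n$ and $x\in U_n$. The set
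\[
D_n=C^n\cup\bigcup_{i\in A_n}C(x^n_i)
\]
is in $\cL_{m+1}$, and $d(D_n,C)\leq2^{-n}$. So $D=C\cup\bigcup_nD_n$ is in $\cL_{m+2}$. Since $T_D$ contains all $x^n_i$ with $i\in A_n$, Player I wins.

Now let $f\colon\Id_2\to l_1$ be any map. The formula
\[
\delta(y,z)=d(y,z)+\mu\big(f(b_y)\mathbin{\triangle}f(b_z)\big)
\]
defines a separable metric on $2^\omega$. Its condensation points form a nonempty set $S$ with no $\delta$-isolated points. Fix $\pi\colon\omega\to\omega$ that takes each value infinitely often and satisfies $\pi(n)\leq n$. Choose distinct $y_n\in S$ with $\delta(y_{n+1},y_{\pi(n)})\leq2^{-n}$. Then
\[
\mu\Big(\bigcup_nf(b_{y_n})\Big)\leq\mu(f(b_{y_0}))+\sum_n2^{-n}<\infty.
\]
On the other hand, $\{y_n:n\in\omega\}$ has no $d$-isolated points, so its closure is uncountable. By \eqref{E:branches}, the set $\{b_{y_n}:n\in\omega\}$ is unbounded. Thus $f$ is not Tukey.

(iii) Let $(q_j)$ be an injective dense sequence in $2^\omega$, and let $G_m=2^\omega\setminus\{q_j:j\geq m\}$. Let $\Id_3$ be the ideal of the filtration given by $\cL_{m+1}=\cL_m^{R_m}$, where now $R_m$ is the $G_\delta$ set
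\[
R_m=\{(C,D,D')\in\cL_m^3:C\cup D'\subseteq G_m\}.
\]
By Lemma~\ref{L:step}(i) and induction, every $C\in\cL_m$ contains only finitely many $q_j$, and all non-isolated points of $C$ are in $G_m$.

It follows that the sets $\{x:m(x)=m,\ C(x)\subseteq G_j\}$, for $m,j\in\omega$, cover $\Id_3$. Let $(x_k)$ be a sequence in one of them. Passing to a subsequence, assume that $C(x_k)$ converges to $C\in\cL_m$. If $m'\geq m,j$ is so large that $C\subseteq G_{m'}$, then $(C(x_k))$ is an $R_{m'}$-sequence. By Lemma~\ref{L:step}(ii), $(x_k)$ has a bounded subsequence. So $\Id_3$ is $\sigma$-weakly bounded.

We describe a winning strategy for Player II. In round $n$, choose $U_n$ so that $S_n=\{y:b_y\in U_n\}$ remains nonmeager. Since $S_n$ is somewhere dense, there are $j\geq n$ and points $y_i\in S_n\setminus\{q_j\}$ converging to $q_j$. Play $x^n_i=b_{y_i}$. Whatever $A_n$ is, a compact set containing $\{y_i:i\in A_n\}$ has $q_j\notin G_n$ as a non-isolated point. Therefore $\bigcup_{i\in A_n}x^n_i\notin X_n$. As $X_n$ is closed, Player II can choose $l_n$ with $\bigcup_{i\in A_n\cap l_n}x^n_i\notin X_n$. The set produced by the whole run lies in no $X_n$, so Player II wins.
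\end{proof}

\section{Characterizations of ideals above $\omega^\omega$}

We now put the results together. The first theorem holds in ZFC for all analytic ideals.

\begin{theorem}\label{T:char}
Let $\Id$ be an analytic ideal.
\begin{enumerate}
\item[(i)] $\Id$ is $\sigma$-weakly bounded if and only if $\omega^\omega\not\leq_T\Id$ and $[\omega_1]^{<\omega}\not\leq_T\Id$.
\item[(ii)] If $\omega^\omega\not\leq_T\Id$, then $w(\Id)\leq\aleph_1$.
\item[(iii)] $\omega^\omega\leq_T\Id$ if and only if $w(\Id)\geq\fd$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from left to right in (i) and (iii) follow from Lemma~\ref{L:basic}. For the rest, assume $\omega^\omega\not\leq_T\Id$. By \cite{LV}, $\Id$ is then $F_\sigma$. So Theorem~\ref{T:first} completes (i), and Theorem~\ref{T:second} gives (ii).

If, in addition, $w(\Id)\geq\fd$, then $w(\Id)=\fd=\aleph_1$ by (ii), and $[\omega_1]^{<\omega}\leq_T\Id$ by (i). Let $\{\alpha_\xi:\xi<\omega_1\}$ be cofinal in $\omega^\omega$. Sending $\alpha$ to $\{\xi\}$, for some $\xi$ with $\alpha\leq\alpha_\xi$, defines a Tukey map from $\omega^\omega$ to $[\omega_1]^{<\omega}$. So $\omega^\omega\leq_T\Id$, a contradiction. This completes (iii).
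\end{proof}

The second theorem answers the question of Louveau and Veli\v{c}kovi\'c. It also decides when reductions from $\omega^\omega$ to $F_\sigma$ ideals can always be made definable. For reductions from the largest analytic Tukey type, M\'atrai \cite{Ma2} showed that the existence of definable witnesses is independent of ZFC.

\begin{theorem}\label{T:LV}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\fd=\aleph_1$.
\item[(ii)] Every $F_\sigma$ ideal $\Id$ with $\omega^\omega\not\leq_T\Id$ is $\sigma$-weakly bounded.
\item[(iii)] Some $F_\sigma$ ideal admits a Tukey map from $\omega^\omega$, but no Borel one.
\item[(iv)] Some $F_\sigma$ ideal admits a Tukey map from $\omega^\omega$, but no continuous one.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ follows from Theorem~\ref{T:char}(iii).

$(ii)\Rightarrow(iii)$ The ideal $\Id_1$ of Theorem~\ref{T:examples} is not $\sigma$-weakly bounded, so $\omega^\omega\leq_T\Id_1$. No Borel map witnesses this.

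$(iii)\Rightarrow(iv)$ is immediate.

$(iv)\Rightarrow(i)$ For such an ideal $\Id$, Lemma~\ref{L:basic} and Theorem~\ref{T:second} give $\fd\leq w(\Id)\leq\aleph_1$.
\end{proof}

In particular, statement (ii) holds under the continuum hypothesis and fails in the Cohen model.

\section{The seven conditions without flatness}

We return to \cite[Theorem~5.1]{HHRS}. A lsc submeasure $\varphi$ is {\bf flat} if for every $M>0$ there is $N>0$ with the following property: for each finite $a$ with $\varphi(a)<N$, there is $j$ such that $\varphi(a\cup b)<N$ whenever $b\subseteq\omega\setminus j$ and $\varphi(b)<M$. It is {\bf gradual} if for every $M>0$ there is $N>0$ with the following property: for each $l$, there is $j$ such that any union of at most $l$ subsets of $\omega\setminus j$, each of submeasure less than $M$, has submeasure less than $N$. The ideals $\Fin(\varphi)$ are called {\bf flat} when $\varphi$ is flat, and {\bf gradually flat} when $\varphi$ has both properties. The cited theorem states that the following conditions are equivalent for flat $\Id$.
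\begin{enumerate}
\item[(i)] $\Id$ is gradually flat.
\item[(ii)] $\Id\leq_T\mathcal Z_0$.
\item[(iii)] $\Id\leq_Tl_1$.
\item[(iv)] $\Id\not\equiv_T[\mathfrak c]^{<\omega}$.
\item[(v)] $\Id$ is Fremlin.
\item[(vi)] $\Id$ is $\sigma$-weakly bounded.
\item[(vii)] $\omega^\omega\not\leq_T\Id$.
\end{enumerate}

\begin{theorem}\label{T:seven}
In the class of all $F_\sigma$ ideals,
\[
(i)\Rightarrow(ii)\Rightarrow(v)\Rightarrow(vi)\Rightarrow(vii)\Rightarrow(iv)\quad\text{and}\quad(ii)\Rightarrow(iii)\Rightarrow(iv).
\]
The implication $(vii)\Rightarrow(vi)$ holds if and only if $\fd=\aleph_1$. Every other implication between two of the conditions that does not follow from the display has a counterexample in ZFC.
\end{theorem}

The displayed implications were known; what is new is the rest of the statement. We note also that (iii) and (vii) together imply (vi) in ZFC. Indeed, each uncountable subset of $l_1$ contains an injective sequence converging in the metric $\mu(x\mathbin{\triangle}y)$, and such a sequence has a bounded subsequence. So $[\omega_1]^{<\omega}\not\leq_Tl_1$, and Theorem~\ref{T:char}(i) applies.

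The ideal that separates (ii) from (i) below is Tukey reducible to a gradually flat one. We leave open whether this is always so.

\begin{question}
Is every $F_\sigma$ ideal $\Id\leq_T\mathcal Z_0$ Tukey below a gradually flat ideal?
\end{question}

\begin{lemma}\label{L:poly}
There is an $F_\sigma$ ideal $\Id_4\leq_T\mathcal Z_0$ that is not flat.
\end{lemma}

\begin{proof}
Identify $2^{<\omega}$ with $\omega$ by listing it level by level, and let
\[
\varphi(x)=\sup_n\frac{\log(1+|x\cap2^n|)}{\log(n+2)}.
\]
So $\Fin(\varphi)$ is a form of the polynomial growth ideal of \cite{LV}. The submeasure $\varphi$ is flat, with $N=M$, because $\varphi(a\cup b)=\max(\varphi(a),\varphi(b))$ when $a$ and $b$ meet no common level. It is gradual, with $N=M+1$, as one sees by considering sets that meet only levels $n\geq l$. By \cite[Theorem~5.1]{HHRS}, $\Fin(\varphi)\leq_T\mathcal Z_0$.

Write $\hat x$ for the set of initial segments of elements of $x$, and let $\Id_4$ be the $F_\sigma$ ideal of the lsc submeasure $x\mapsto\varphi(\hat x)$. The map $x\mapsto\hat x$ commutes with unions, so it is a Tukey map from $\Id_4$ to $\Fin(\varphi)$.

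Suppose that $\Id_4=\Fin(\psi)$ with $\psi$ flat. Each branch $b_y$ is in $\Id_4$. By the Baire category theorem, there are $M$ and $t\in2^{<\omega}$ such that $\psi(b_y)<M$ for all $y\supseteq t$. Hence $\psi(\{s\})<M$ for all $s\supseteq t$. Take $N$ as in the definition of flatness, and let $(t_j)$ list the extensions of $t$. We can recursively choose $s_j\supseteq t_j$ with $\psi(\{s_0,\dots,s_j\})<N$. Then $x=\{s_j:j\in\omega\}$ is in $\Id_4$. But $\hat x$ contains all extensions of $t$, so $\varphi(\hat x)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seven}]
The implication $(i)\Rightarrow(ii)$ is part of \cite[Theorem~5.1]{HHRS}. Fremlin proved $(ii)\Rightarrow(v)$, see \cite[Section~5]{HHRS}, and $(v)\Rightarrow(vi)$ is \cite[Lemma~5.3]{HHRS}. Lemma~\ref{L:basic} gives $(vi)\Rightarrow(vii)$, and the other displayed implications follow from \eqref{E:known}. The assertion about $(vii)\Rightarrow(vi)$ is contained in Theorem~\ref{T:LV}.

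Four ideals refute all the remaining implications:
\begin{enumerate}
\item[---] $\Id_4$ satisfies (ii)--(vii) and fails (i);
\item[---] $\Id_2$ satisfies (iv)--(vii) and fails (ii) and (iii);
\item[---] $\Id_3$ satisfies (vi) and (vii) and fails (v);
\item[---] $l_1$ satisfies (iii) and (iv) and fails (ii), (v), (vi) and (vii).\qedhere
\end{enumerate}
\end{proof}

\end{document}
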